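\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\title{A short proof of the characterization of\\ Hermitian varieties as codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aguglia, Bartoli, Storme and Weiner proved that a quasi-Hermitian variety of $\PG(r,q^2)$ which lies in the code of points and hyperplanes is a Hermitian variety, if $r=3$ and $q>4$, or if $r\geq 4$ and $q\in\{p,p^2\}$ for a prime $p>3$. We give a short, self-contained proof. It classifies no plane sections, and it finds the Hermitian form by factorizing a polynomial attached to the codeword. The proof is valid for every $r\geq 2$ and every prime power $q\neq 4$.
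\end{abstract}
\noindent{\bf Keywords}: Hermitian variety; quasi-Hermitian variety; codes of projective spaces; power sums.

\noindent{\bf MSC}: 51E20, 94B05

\section{Introduction}
Let $q=p^h$, $p$ prime, and let $\cH(r,q^2)$ be a non-singular Hermitian variety of $\PG(r,q^2)$, $r\geq 2$. It has
\[
N_r=\frac{(q^{r+1}+(-1)^r)(q^r-(-1)^r)}{q^2-1}
\]
points, and each hyperplane contains either $N_{r-1}$ or $1+q^2N_{r-2}$ of them. Any point set with this size and these hyperplane intersection numbers is called a \emph{quasi-Hermitian variety}. It is \emph{classical} if it is a non-singular Hermitian variety. For $r=2$ the quasi-Hermitian varieties are the unitals; for non-classical examples in higher dimension, see \cite{ACK,DS}.

Key \cite{Key} showed that Hermitian varieties belong to the $\F_p$-code spanned by the hyperplanes. Blokhuis, Brouwer and Wilbrink \cite{BBW} showed that no other unital does. Aguglia, Bartoli, Storme and Weiner \cite[Theorem 1.1]{ABSW} extended this characterization to $r=3$, $q>4$, and to $r\geq4$, $q\in\{p,p^2\}$, $p>3$. Theirs is the only proof of this extension that we know. It determines the possible plane sections, with a long case analysis when $q=p^2$. It relies on the stability theorems of Sz\H onyi and Weiner \cite{SzW}, on the planar theorem \cite{BBW}, on the non-existence of maximal arcs in Desarguesian planes of odd order \cite{BBM}, and on the classification of sets of type $(1,n,q^2+1)$ in \cite{JH,HT}.

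We prove the following statement, which contains all these cases, without using any of those results.

\begin{theorem}\label{mainth}
Let $r\geq 2$ and let $q=p^h\neq 4$. A quasi-Hermitian variety $\cV$ of $\PG(r,q^2)$ is classical if and only if its characteristic vector belongs to the $\F_p$-code spanned by the hyperplanes.
\end{theorem}

The proof has two steps. First we show that the lines through a point off $\cV$ meet $\cV$ in $1$ or $q+1$ points. This follows from a variance count if $q$ is prime, and needs one determinant inequality otherwise. Next we write the complement of $\cV$ as $\Phi(x,\bar x)$, for a polynomial $\Phi(x,z)$ of bidegree $(q-1,q-1)$. The tangent lines force $\Phi$ to be the $(q-1)$-th power of a bilinear form, and this gives the Hermitian form.

Several ingredients have precedents. Lemmas \ref{modp} and \ref{gap} correspond to \cite[Lemmas 3.1 and 3.7]{ABSW}. Lemma \ref{hankel} is a variant, in dual form, of the resultant inequality of \cite[Section 2]{SzW}; we prove it with a Hankel determinant. The device of subtracting a long line from a codeword appears in both \cite{ABSW} and \cite{SzW}. The case $k=1$ of Lemma \ref{sums} is essentially the lemma of \cite{BBW} on the feet of tangents, whose higher-dimensional form is due to Polverino and Zullo; see \cite{Adr}. A vanishing argument like that of Lemma \ref{power} is used in \cite[Section 3.2]{ASW}. We have not found the argument of Lemma \ref{nolong}, or the factorization of $\Phi$, in the literature.

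The value $q=4$, which is also excluded in \cite{ABSW}, is not covered here. Nor do we treat the separate theorem of \cite[Section 4]{ABSW} on singular quasi-Hermitian varieties.

\section{Preliminaries}
Put $Q=q^2$ and $\theta_s=(Q^{s+1}-1)/(Q-1)$. For $s\geq1$ we have
\[
N_s=q\theta_{s-1}+\frac{1-(-q)^s}{q+1},
\]
where the last term lies in the interval $(-q^{s-1},q^{s-1}]$. Hence $N_s\equiv1\pmod p$ and
\begin{equation}\label{size}
(q-1)\theta_{s-1}<N_s\leq q\theta_{s-1}+q^{s-1}\leq(q+1)\theta_{s-1}.
\end{equation}
A line meeting a set in exactly $n$ points is an \emph{$n$-secant}, and a $1$-secant is a \emph{tangent}. We use the following basic facts.

\begin{result}[\cite{BC,HT}]\label{basic}
A point off $\cH(r,Q)$ lies on $N_{r-1}$ tangents, and all other lines through it are $(q+1)$-secants. Every point of $\cH(r,Q)$ lies on a $(q+1)$-secant. No hyperplane is contained in $\cH(r,Q)$.
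\end{result}

\begin{lemma}\label{zeros}
A non-zero form of degree $d<Q$ vanishes at no more than $d\theta_{r-1}$ points of $\PG(r,Q)$.
\end{lemma}
\begin{proof}
As $d<Q$, the form is non-zero at some point. Each of the $\theta_{r-1}$ lines through this point contains at most $d$ zeros.
\end{proof}

Let $\chi_S$ be the $\F_p$-valued characteristic function of a point set $S$, and let $\cC_p$ be the $\F_p$-span of the functions $\chi_H$, $H$ a hyperplane. We write $c(x)$ for the value of $c$ at the point $\langle x\rangle$. If $H$ has equation $L(x)=0$, then $\chi_H=1-L^{Q-1}$. The easy direction of Theorem \ref{mainth} is Key's theorem; we include a proof for completeness.

\begin{theorem}[\cite{Key}]\label{key}
The characteristic function of $\cH(r,Q)$ belongs to $\cC_p$.
\end{theorem}
\begin{proof}
Write $(x_0+\dots+x_r)^{q-1}=\sum_\alpha m_\alpha x^\alpha$, keeping only the terms with $m_\alpha\neq0$ in $\F_p$. Then
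\[
(x_0y_0+\dots+x_ry_r)^{Q-1}=\sum_{\alpha,\beta}m_\alpha m_\beta\, x^{\alpha+q\beta}y^{\alpha+q\beta}.
\]
The exponent vectors $\alpha+q\beta$ are distinct and have entries less than $Q$, so the functions $y\mapsto y^{\alpha+q\beta}$ on $\F_Q^{r+1}$ are linearly independent. Thus each $x^{\alpha+q\beta}$ is an $\F_Q$-linear combination of powers $L^{Q-1}$ of linear forms. The same then holds for
\[
1-\chi_{\cH(r,Q)}=(x_0^{q+1}+\dots+x_r^{q+1})^{q-1}=\sum_\alpha m_\alpha x^{\alpha+q\alpha}.
\]
The constant $1$ is the sum of the hyperplanes of a pencil. So $\chi_{\cH(r,Q)}$ is in the $\F_Q$-span of $\cC_p$, and hence in $\cC_p$, as its values lie in $\F_p$.
\end{proof}

Now let $c=\sum_i\lambda_i\chi_{H_i}$ be any word of $\cC_p$, where $H_i$ has equation $L_i(x)=0$. Fix a non-zero vector $u$. With the convention $0^0=1$, define the form of degree $k$
\begin{equation}\label{sigma}
\sigma_k(x)=\sum_{i\,:\,L_i(u)\neq0}\lambda_i\left(\frac{L_i(x)}{L_i(u)}\right)^{k}.
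\end{equation}

\begin{lemma}\label{sums}
If $x\notin\langle u\rangle$ and $0\leq k\leq Q-2$, then
\[
\sum_{t\in\F_Q}c(x-tu)\,t^k=\sigma_k(x).
\]
\end{lemma}
\begin{proof}
By linearity, we may take $c=\chi_{H_i}$. If $L_i(u)\neq0$, only $t=L_i(x)/L_i(u)$ contributes to the sum. If $L_i(u)=0$, then $c(x-tu)$ does not depend on $t$, and $\sum_t t^k=0$.
\end{proof}

\begin{lemma}\label{hankel}
Let $c\in\cC_p$ and let $X$ be a point. For a line $\ell$ through $X$, let $\rho(\ell)$ be the least number of values that must be changed to make $c$ constant on $\ell\setminus\{X\}$. Suppose that $m$ is a line through $X$ with $\rho(m)=n$, where $1\leq n\leq Q/2$. Then, for each plane $\pi$ through $m$,
\[
\sum_{\ell}\max\{0,\,n-\rho(\ell)\}\leq n(n-1),
\]
where $\ell$ runs over the $Q$ lines of $\pi$ through $X$ other than $m$.
\end{lemma}
\begin{proof}
Write $X=\langle u\rangle$, $m=\langle u,y\rangle$ and $\pi=\langle u,y,w\rangle$. The lines in the sum are $\ell_s=\langle u,w+sy\rangle$, $s\in\F_Q$. Consider the matrix $M(x)=(\sigma_{i+j}(x))_{0\leq i,j<n}$, whose determinant is a form of degree $n(n-1)$. As $2n-2\leq Q-2$, Lemma \ref{sums} gives, for $x\notin\langle u\rangle$ and any constant $\gamma$,
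\[
M(x)=\sum_{t\in\F_Q}\bigl(c(x-tu)-\gamma\bigr)\,e_te_t^{T},\qquad e_t=(1,t,\dots,t^{n-1})^T.
\]
For the best choice of $\gamma$, exactly $\rho(\langle u,x\rangle)$ terms are non-zero. So $M(w+sy)$ has rank at most $\rho(\ell_s)$. Moreover, $M(y)=E\Delta E^T$, with $E$ an invertible Vandermonde matrix and $\Delta$ an invertible diagonal matrix.

Hence $D(s)=\det M(w+sy)$ is a polynomial in $s$ of degree $n(n-1)$, with leading coefficient $\det M(y)\neq0$. If $\rho(\ell_{s_0})=n-k$ with $k>0$, then constant row operations produce $k$ rows vanishing at $s_0$, and so $(s-s_0)^k$ divides $D$. Counting the roots of $D$ with multiplicity proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{mainth}}
By Theorem \ref{key}, only one implication remains. For the rest of the paper, $q\neq4$ and $\cV$ is a quasi-Hermitian variety of $\PG(r,Q)$ with
\[
\chi_\cV=\sum_i\lambda_i\chi_{H_i},\qquad \lambda_i\in\F_p,\qquad H_i:\ L_i(x)=0 .
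\]

\begin{lemma}\label{modp}
We have $\sum_i\lambda_i=1$, and every line contains $1\pmod p$ points of $\cV$.
\end{lemma}
\begin{proof}
A subspace $S$ of dimension at least one meets each hyperplane in $1\pmod p$ points. Summing $\chi_\cV$ over $S$ gives $|S\cap\cV|\equiv\sum_i\lambda_i\pmod p$. For the whole space, the left side is $N_r\equiv1\pmod p$.
\end{proof}

\begin{lemma}\label{moments}
Let $P$ be a point and let $f$ be a real polynomial of degree at most two. Then $\sum_{\ell\ni P}f(|\ell\cap\cV|)$ depends only on $r$, $q$, $f$, and on whether $P\in\cV$. In particular, for $P\notin\cV$,
\begin{equation}\label{mom}
\sum_{\ell\ni P}f(|\ell\cap\cV|)=N_{r-1}\,f(1)+(\theta_{r-1}-N_{r-1})\,f(q+1).
\end{equation}
\end{lemma}
\begin{proof}
Put $W=\cV\setminus\{P\}$. For the lines $\ell$ and hyperplanes $H$ through $P$, put $n_\ell=|\ell\cap W|$ and $n_H=|H\cap W|$. Counting points and ordered pairs of points of $W$ gives
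\[
\sum_\ell n_\ell=|W|,\qquad \sum_H n_H=\theta_{r-2}|W|,\qquad \sum_H n_H^2=\theta_{r-3}|W|^2+Q^{r-2}\sum_\ell n_\ell^2 .
\]
Each $n_H$ takes one of two prescribed values $k_1,k_2$, and the equation $\sum_H(n_H-k_1)(n_H-k_2)=0$ therefore determines $\sum_\ell n_\ell^2$. This proves the first claim. We obtain \eqref{mom} by evaluating the sum for $\cH(r,Q)$, using Result \ref{basic}.
\end{proof}

The first step of the proof is the following.

\begin{proposition}\label{lines}
Every point $P\notin\cV$ lies on exactly $N_{r-1}$ tangents to $\cV$, and all other lines through $P$ are $(q+1)$-secants.
\end{proposition}

By \eqref{mom},
\begin{equation}\label{var}
\sum_{\ell\ni P}(|\ell\cap\cV|-1)(|\ell\cap\cV|-q-1)=0.
\end{equation}
It is enough to show that the terms of \eqref{var} are all non-negative or all non-positive. Then each of them vanishes, and \eqref{mom} with $f(n)=n$ gives the number of tangents.

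\subsection{Case $q=p$}
By Lemma \ref{modp}, each line meets $\cV$ in one point or in at least $q+1$ points. So the terms of \eqref{var} are non-negative, and Proposition \ref{lines} follows. \qed

\subsection{Case $q=p^h$, $h\geq2$}
Here $q\geq8$. Call a line \emph{short} if it has at most $q+1$ points in $\cV$, and \emph{long} if it has at most $q$ points off $\cV$.

\begin{lemma}\label{gap}
Every line is short or long.
\end{lemma}
\begin{proof}
Suppose that $m$ is neither. By Lemma \ref{modp}, $|m\setminus\cV|$ is divisible by $p$. So both $m\cap\cV$ and $m\setminus\cV$ have at least $q+2$ points. Choose $X$ in a largest one of these two sets, and apply Lemma \ref{hankel} to $c=\chi_\cV$. As $Q+1>2(q+2)$, the number $n=\rho(m)$ satisfies $q+2\leq n\leq Q/2$.

Each line $\ell$ through $X$ contains at least $\rho(\ell)$ points of $\cV\setminus\{X\}$. Hence each plane through $m$ contains at least
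\[
Qn-n(n-1)=n(Q+1-n)\geq(q+2)(Q-q-1)>q^3+2q
\]
points of $\cV\setminus m$. There are $\theta_{r-2}$ such planes. However, by \eqref{size},
\[
|\cV|\leq q^3\theta_{r-2}+q+q^{r-1}\leq(q^3+2q)\theta_{r-2},
\]
a contradiction.
\end{proof}

\begin{lemma}\label{secant}
Every point $P\notin\cV$ lies on a $(q+1)$-secant.
\end{lemma}
\begin{proof}
Otherwise, by Lemmas \ref{modp} and \ref{gap}, each line through $P$ has at most $q-1$ or at least $Q-q+1$ points in $\cV$. Then the left side of \eqref{mom} is non-negative for $f(n)=(n-q+1)(n-Q+q-1)$. The right side equals
\[
q(q-2)\bigl((q+1)N_{r-1}-2\theta_{r-1}\bigr).
\]
This is negative, since $(q+1)N_{r-1}\leq(q+1)^2\theta_{r-2}<2\theta_{r-1}$ by \eqref{size}.
\end{proof}

\begin{lemma}\label{nolong}
Every long line is contained in $\cV$.
\end{lemma}
\begin{proof}
Suppose that a long line $\ell$ contains a point $P\notin\cV$. By Lemma \ref{secant}, there is a $(q+1)$-secant $m$ through $P$. Let $\pi=\langle\ell,m\rangle$, and let $H$ be a hyperplane with $H\cap\pi=\ell$. Choose a point $X\neq P$ in $m\setminus\cV$. We apply Lemma \ref{hankel} to $X$ and the codeword
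\[
c=\chi_\cV-\chi_H .
\]
On $m\setminus\{X\}$, the word $c$ is non-zero at $P$ and at the $q+1$ points of $\cV$, and it is zero at the remaining $Q-q-2$ points. So $\rho(m)=q+2\leq Q/2$.

Now let $R\in\ell\cap\cV$. The line $XR$ is different from $m$, it meets $H$ only in $R$, and $c(R)=0$.
\begin{itemize}
\item If $XR$ is short, then $c$ is non-zero at no more than $q$ of its points.
\item If $XR$ is long, then $c=1$ on $XR\setminus\{X\}$, except at $R$ and at no more than $q-1$ points off $\cV$.
\end{itemize}
In both cases $\rho(XR)\leq q$. There are at least $Q+1-q$ such lines $XR$, so Lemma \ref{hankel} yields
\[
2(Q+1-q)\leq(q+2)(q+1).
\]
This means that $q\leq5$, a contradiction.
\end{proof}

By Lemmas \ref{modp}, \ref{gap} and \ref{nolong}, each line through a point $P\notin\cV$ has between $1$ and $q+1$ points in $\cV$. So the terms of \eqref{var} are non-positive, and Proposition \ref{lines} follows. \qed

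\subsection{The Hermitian form}
For a vector $x$, let $\bar x$ be obtained by raising its coordinates to the power $q$. Define $\bar L_i$ from the coefficients of $L_i$ in the same way, so that $\bar L_i(\bar x)=L_i(x)^q$. Consider the polynomial
\[
\Phi(x,z)=\sum_i\lambda_i\,L_i(x)^{q-1}\,\bar L_i(z)^{q-1}\in\F_Q[x_0,\dots,x_r,z_0,\dots,z_r].
\]
It is homogeneous of degree $q-1$ in $x$, and also in $z$. Since $\sum_i\lambda_i=1$, every non-zero vector $x$ satisfies
\begin{equation}\label{diag}
\Phi(x,\bar x)=\sum_i\lambda_iL_i(x)^{Q-1}=1-\chi_\cV(x).
\end{equation}

\begin{lemma}\label{power}
If $\langle u\rangle\notin\cV$, then the polynomial $\Phi(x,\bar u)$ is the $(q-1)$-th power of a linear form in $x$.
\end{lemma}
\begin{proof}
Define $\sigma_k$ by \eqref{sigma}, for $c=\chi_\cV$ and this vector $u$. When $L_i(u)\neq0$ we have $L_i(u)^{q(q-1)}=L_i(u)^{-(q-1)}$, so $\Phi(x,\bar u)=\sigma_{q-1}(x)$.

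Suppose that $\langle u,x\rangle$ is a tangent, meeting $\cV$ in $\langle x-tu\rangle$. Then Lemma \ref{sums} gives $\sigma_1(x)=t$ and $\sigma_{q-1}(x)=t^{q-1}$. By Proposition \ref{lines} and \eqref{size}, the form $\sigma_{q-1}-\sigma_1^{q-1}$ therefore vanishes at no fewer than
\[
QN_{r-1}\geq Q\bigl((q-1)\theta_{r-2}+1\bigr)>(q-1)\theta_{r-1}
\]
points. By Lemma \ref{zeros}, $\sigma_{q-1}=\sigma_1^{q-1}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mainth}:}
Fix a point $\langle a\rangle\notin\cV$, and put
\[
A(z)=\Phi(a,z),\qquad \Lambda(x,z)=-\sum_{j=0}^r x_j\,\frac{\partial\Phi}{\partial x_j}(a,z).
\]
We claim that, as polynomials,
\begin{equation}\label{identity}
A(z)^{q-2}\,\Phi(x,z)=\Lambda(x,z)^{q-1}.
\end{equation}
Let $\langle u\rangle\notin\cV$, and write $\Phi(x,\bar u)=L(x)^{q-1}$ by Lemma \ref{power}. Then $A(\bar u)=L(a)^{q-1}$ and $\Lambda(x,\bar u)=L(a)^{q-2}L(x)$, so \eqref{identity} holds for $z=\bar u$. View the difference of the two sides of \eqref{identity} as a polynomial in $x$. Its coefficients are forms of degree $(q-1)^2$ in $z$, and by \eqref{size} they vanish at no fewer than
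\[
\theta_r-N_r>(Q-q-1)\theta_{r-1}\geq(q-1)^2\theta_{r-1}
\]
points. By Lemma \ref{zeros} they are zero, which proves the claim.

As $A(\bar a)=\Phi(a,\bar a)=1$, both sides of \eqref{identity} are non-zero. So $\Lambda$ has an irreducible factor $B(x,z)$ which is linear in $x$ and homogeneous in $z$. This factor does not divide $A(z)$, and hence $B^{q-1}$ divides $\Phi$. It follows that $B$ has degree $0$ or $1$ in $z$. If the degree were $0$, then by \eqref{diag} the hyperplane $B=0$ would be contained in $\cV$, which its intersection numbers forbid.

Thus $B=\sum_{j,k}b_{jk}x_jz_k$ is bilinear, and $\Phi$ is a constant multiple of $B^{q-1}$. Rescale $B$ so that $B(a,\bar a)=1$. Then $\Phi=B^{q-1}$, and \eqref{diag} becomes
\[
B(x,\bar x)^{q-1}=1-\chi_\cV(x).
\]
So $\cV$ is the zero set of $B(x,\bar x)$, and all values of $B(x,\bar x)$ lie in $\F_q$. The latter says that the form $\sum_{j,k}(b_{jk}-b_{kj}^q)x_jx_k^q$, of degree $q+1<Q$, vanishes everywhere. Hence $b_{jk}=b_{kj}^q$, and $\cV$ is a Hermitian variety.

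Finally, suppose that $\cV$ has a singular point $P$. Every line through $P$ meets $\cV$ in $1$ or $Q+1$ points, so the sum in Lemma \ref{moments} vanishes for $f(n)=(n-1)(Q+1-n)$. At a point of $\cH(r,Q)$ the same sum is positive, by Result \ref{basic}. This contradicts Lemma \ref{moments}, and so $\cV$ is classical. \qed

\end{document}
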